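# A short proof of Sezer's overflow approximation for tandem queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the probability that a stable tandem network holds $n$ customers before it empties. Sezer proved that it is approximated, with exponentially small relative error, by a hitting probability of the walk whose first queue may become negative. We give a short proof. A pathwise identity expresses the approximating probability through $d$ independent geometric variables, and one application of optional stopping then gives the theorem. The factor $\rho^{-\varepsilon n}$ in Sezer's bound is replaced by a power of $n$. Sezer's explicit formula for the approximation follows from the same identity by summing a geometric series.

## 1. Setting and results

Let $\lambda,\mu_1,\dots,\mu_d>0$ have sum $1$, with $\lambda<\mu_j$ for every $j$. Put $\rho_j=\lambda/\mu_j$ and $\rho=\max_j\rho_j$. Let $e_1,\dots,e_d$ be the unit vectors, set $e_0=e_{d+1}=0$, and write
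$$s_j(x)=x_1+\dots+x_j,\qquad |x|=s_d(x).$$
Thus $|x|$ is a signed sum if $x_1<0$.

Let $\xi_1,\xi_2,\dots$ be independent, each equal to $0$ with probability $\lambda$ and to $i\ge1$ with probability $\mu_i$. When $\xi_k=i$, the following two walks attempt the step $-e_i+e_{i+1}$.

* The **tandem walk** $X$ makes the step unless it would leave $\mathbb Z_+^d$.
* The **relaxed walk** $Z$ makes the step unless it would leave $\Omega=\mathbb Z\times\mathbb Z_+^{d-1}$.

With $\tau_n=\inf\{k\ge0:|X(k)|=n\}$, define
$$p_n(x)=\mathbb P_x(\tau_n<\tau_0),\qquad q_n(x)=\mathbb P_x\big(|Z(k)|=n\text{ for some }k\ge0\big).$$
The process $Y$ of [1] is $(n-Z_1,Z_2,\dots,Z_d)$, so $q_n(x)$ is the probability written there as $\mathbb P_{T_n(x)}(\tau<\infty)$. Finally, put
$$g(u)=\min_j\,(1-s_j(u))\frac{\log\rho_j}{\log\rho},\qquad\text{so that}\qquad \rho^{\,ng(x/n)}=\max_j\rho_j^{\,n-s_j(x)}.$$

### Previous results

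The exponential decay rate of $p_n$ near the origin goes back to Glasserman and Kou [4]. Sezer [2] proved that $q_n$ approximates $p_n$ when $d=2$ and $\mu_1\ne\mu_2$. The best result I know in general dimension is the following.

**Theorem A** (Sezer [1, Theorem 1.1]). *Let $\theta_j=1-\log\rho/\log\rho_j$. For every $\varepsilon>0$ there is $n_0$ such that*
$$\frac{|p_n(x)-q_n(x)|}{p_n(x)}\le\rho^{\,n(1-g(x/n)-\varepsilon)}$$
*whenever $n>n_0$, $x\in\mathbb Z_+^d$, and $s_j(x)\ge1+n\theta_j$ for some $j$.*

*In particular, if $x^{(n)}/n\to u$, where $|u|\le1$ and $s_j(u)>\theta_j$ for some $j$, then*
$$\liminf_{n\to\infty}-\frac1n\log\frac{|p_n(x^{(n)})-q_n(x^{(n)})|}{p_n(x^{(n)})}\ \ge\ (1-g(u))\log\frac1\rho\ >\ 0.$$

References to [1] are to its arXiv version. There $g$ is printed with a maximum, but Section 2.3 of that paper and the positivity of the rate require the minimum. The minimum gives the stronger inequalities, so they also hold as printed.

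The proof in [1], the only one I know, compares the two walks through $d$ successive boundary hitting times. It then constructs a family of superharmonic functions, joins them into a supermartingale with one stage for each boundary, and truncates time using an external exponential tail estimate. A separate submartingale bounds $p_n$ from below.

For distinct $\mu_j$, Sezer also computes $q_n$ explicitly ([1, Theorem 4.1], first obtained in [3]). That computation uses a theory of "harmonic systems" on labelled graphs.

### What is new

Let $G=(G_1,\dots,G_d)$ have the product geometric law
$$\pi(y)=\prod_{j=1}^d(1-\rho_j)\rho_j^{\,y_j},\qquad y\in\mathbb Z_+^d.$$
For $x\in\Omega$ and $y\in\mathbb Z_+^d$, define
$$\ell_j(x,y)=(x_1+\dots+x_j)+(y_j+\dots+y_d),\qquad H(x,y)=\max_{1\le j\le d}\ell_j(x,y).$$
Note that $H(x,0)=|x|$, $H(0,y)=|y|$ and $H(x,y)\ge|x|$.

**Theorem 1.** *For every $x\in\Omega$ with $|x|\le n$,*
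$$q_n(x)=\mathbb P\big(H(x,G)\ge n\big).$$

**Theorem 2.** *Let $b$ be the number of indices $j$ with $\rho_j=\rho$. There are constants $c,C>0$, depending only on $\lambda,\mu_1,\dots,\mu_d$, such that for all $x\in\mathbb Z_+^d$ with $1\le|x|\le n$,*
$$|p_n(x)-q_n(x)|\le C\,|x|\,n^{b-1}\rho^n,\qquad p_n(x)\ge c\,\rho^{\,ng(x/n)}.$$
*Consequently,*
$$\frac{|p_n(x)-q_n(x)|}{p_n(x)}\le\frac Cc\,n^b\,\rho^{\,n(1-g(x/n))}.\tag{1}$$

Both theorems hold for every $d\ge1$ and allow equal service rates. Section 2 proves them and deduces Theorem A, using only the basic theory of positive recurrent Markov chains and optional stopping. Sections 3 and 4 are not needed for Theorem A. They recover Sezer's explicit formula and show that the factor $|x|$ cannot be removed in general.

**Credit for ideas.** Theorem 1 belongs to the classical duality between hitting probabilities and stationary laws, developed by Siegmund [5], Asmussen and Sigman [6], and Błaszczyszyn and Sigman [7]. Its proof uses Loynes's reversal of the driving sequence [8]. The form of $H$ is suggested by the max-plus description of queues in series [9] and by the reversibility of production lines [10]. Bounding a boundary error by its maximum times the elapsed time is an idea already used in [1], which also has a lower bound for $p_n$ of similar form. The contribution here is the explicit duality (2), which lets us apply optional stopping to $q_n$ itself.

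## 2. The proof

We recall Jackson's product form [11]: $\pi$ is stationary for $X$. To check this, divide the $\pi$-flows into a state $x$ by $\pi(x)$. The flow from $x+e_d$ gives $\lambda$. For each $i$ with $x_i>0$, the flow from $x+e_{i-1}-e_i$ gives $\mu_i$. Their sum is the probability of leaving $x$, as required.

The chain is irreducible and can stay at $0$. Hence it is positive recurrent and aperiodic, and its law converges to $\pi$ in total variation.

### Proof of Theorem 1

Let $F_i:\Omega\to\Omega$ be the move of $Z$ with label $i$, so that $Z(k)=F_{\xi_k}Z(k-1)$. Let $R_i:\mathbb Z_+^d\to\mathbb Z_+^d$ be the moves of the tandem network whose stations are visited in the reverse order $d,\dots,1$:
$$R_0y=y+e_d,\qquad R_iy=y+(e_{i-1}-e_i)\mathbf 1_{\{y_i>0\}}\quad(1\le i\le d).$$
By the product form, the law of this network also converges to $\pi$. We claim that
$$H(x,R_iy)=\max\{|x|,\ H(F_ix,y)\}.\tag{2}$$

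For $i=0$, both sides equal $H(x,y)+1$.

For $i\ge1$, write $\ell_j=\ell_j(x,y)$ and $H'=\max_j(\ell_j-\mathbf 1_{\{j=i\}})$. Either move, if it is not blocked, lowers $\ell_i$ by one and leaves the other $\ell_j$ unchanged, so it turns $H$ into $H'$. The result is also $H'$ in the following two blocked cases.

* If $F_i$ is blocked, then $i\ge2$ and $x_i=0$. So $\ell_{i-1}-\ell_i=y_{i-1}\ge0$, and $H=H'$.
* If $R_i$ is blocked and $i<d$, then $y_i=0$. So $\ell_{i+1}-\ell_i=x_{i+1}\ge0$, and $H=H'$.

Thus $H(F_ix,y)=H'$ always. Unless $i=d$ and $y_d=0$, we also have $H'=H(x,R_iy)\ge|x|$, which gives (2). In that remaining case $\ell_d=|x|$, so
$$H(x,R_dy)=H(x,y)=\max\{|x|,H'\}.$$
This proves (2).

Start $Z$ at $x$. Applying (2) $k$ times and using $H(z,0)=|z|$ gives
$$H\big(x,\ R_{\xi_1}R_{\xi_2}\cdots R_{\xi_k}0\big)=\max_{0\le t\le k}|Z(t)|.$$
The $\xi_t$ are i.i.d., so $R_{\xi_1}\cdots R_{\xi_k}0$ has the law of $R_{\xi_k}\cdots R_{\xi_1}0$. This is the state at time $k$ of the reversed network started empty. Letting $k\to\infty$ gives
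$$\mathbb P\big(H(x,G)\ge n\big)=\mathbb P_x\Big(\sup_t|Z(t)|\ge n\Big).$$
The right side is $q_n(x)$, because $|x|\le n$ and $|Z|$ changes by at most one at each step. ∎

### The time to empty

**Lemma 3.** *Let $K=\max_j\mathbb E_{e_j}\tau_0$, which is finite by positive recurrence. Then $\mathbb E_x\tau_0\le K|x|$ for all $x\in\mathbb Z_+^d$.*

*Proof.* Run two copies of $X$, from $x$ and from $x+e_j$, with the same labels. A difference $e_i$ between them changes only when the label is $i$ and queue $i$ of the smaller copy is empty. It then becomes $e_{i+1}$. So when the smaller copy first empties, the larger is in $\{0,e_1,\dots,e_d\}$. The strong Markov property gives $\mathbb E_{x+e_j}\tau_0\le\mathbb E_x\tau_0+K$, and the lemma follows by induction on $|x|$. ∎

### Proof of Theorem 2

Write $p=p_n$ and $q=q_n$. By Theorem 1, $q(0)=\mathbb P(|G|\ge n)$.

**Optional stopping.** Let $z\in\mathbb Z_+^d$ with $|z|<n$. Conditioning on the first step gives $q(z)=\mathbb E_z\,q(Z(1))$. The first steps of $X$ and $Z$ differ only if $z_1=0$ and the label is $1$. Therefore
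$$\delta(z):=\mathbb E_z\,q(X(1))-q(z)=\mu_1\mathbf 1_{\{z_1=0\}}\big(q(z)-q(F_1z)\big).$$
When $z_1=0$, the move $F_1$ lowers $\ell_1(z,G)=|G|$ by one and changes no other $\ell_j$. Theorem 1 thus gives
$$\delta(z)=\mu_1\mathbf 1_{\{z_1=0\}}\,\mathbb P\big(|G|=n,\ \ell_j(z,G)<n\text{ for all }j\ge2\big).\tag{3}$$
In particular, $0\le\delta\le q(0)$.

Let $T=\tau_0\wedge\tau_n$, so that $\mathbb E_xT\le K|x|$ by Lemma 3. Since $q=1$ on $\{|z|=n\}$, we have $\mathbb E_x\,q(X(T))=p(x)+(1-p(x))q(0)$. Up to time $T$, the process $q(X(k))-\sum_{t<k}\delta(X(t))$ is a martingale with bounded increments. Optional stopping gives
$$p(x)-q(x)=\mathbb E_x\sum_{t<T}\delta(X(t))-(1-p(x))\,q(0).\tag{4}$$
Hence
$$-q(0)\ \le\ p(x)-q(x)\ \le\ K|x|\,q(0).\tag{5}$$
Both assertions of the theorem follow from (5).

**The absolute error.** We have
$$\mathbb P(|G|=k)=\pi(0)\rho^k\sum_{|y|=k}\prod_j(\rho_j/\rho)^{y_j}\le(k+1)^{b-1}\rho^k\prod_{j:\,\rho_j<\rho}\frac1{1-\rho_j/\rho}.$$
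Indeed, once the coordinates with $\rho_j<\rho$ are fixed, there are at most $(k+1)^{b-1}$ choices for the others. Summing over $k\ge n$ gives $q(0)\le C_1n^{b-1}\rho^n$ for a constant $C_1$. By (5), the first assertion holds with $C=(K+1)C_1$.

**The lower bound.** Suppose first that $x_1\ge1$, and fix any $j$. On the event $G=(n-s_j(x))e_j$ we have $|G|<n=\ell_j(x,G)$. Since $H(x,G)\ge|G|$, (5) and Theorem 1 give
$$p(x)\ge q(x)-q(0)=\mathbb P\big(|G|<n\le H(x,G)\big)\ge\pi(0)\,\rho_j^{\,n-s_j(x)}.$$
For any $x$ with $1\le|x|<n$, it follows that
$$p(x)\ge\lambda\,p(x+e_1)\ge\lambda\pi(0)\max_j\rho_j^{\,n-s_j(x)}.$$
If $|x|=n$, then $p(x)=1$. So the second assertion holds with $c=\lambda\pi(0)$. ∎

### Deduction of Theorem A

Since every $\theta_j\ge0$, the hypothesis on $x$ implies $|x|\ge1$. For $|x|\le n$, the first assertion follows from (1) on choosing $n_0$ so that $(C/c)n^b\le\rho^{-\varepsilon n}$ for all $n>n_0$.

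The problem in [1] is posed for $|x|\le n$, but for $|x|>n$ the error is zero. To see this, run $X$ and $Z$ from $x$ with the same labels. By induction on time, $Z_j\ge X_j$ for $j\ge2$, and $Z$ makes every step that $X$ makes. Hence $|Z|\le|X|$. As $X$ reaches $0$ almost surely, both sums pass through $n$, and $p_n(x)=q_n(x)=1$.

For the second assertion, the condition that $s_j(u)>\theta_j$ for some $j$ is exactly $g(u)<1$. It implies $u\ne0$, so $x^{(n)}\neq0$ for large $n$. Take logarithms in (1) and use the continuity of $g$. ∎

## 3. The explicit formula

**Corollary 4** (Sezer [1, Theorem 4.1]). *Suppose the $\mu_j$ are distinct. Let $x\in\Omega$ with $|x|\le n$, and put*
$$\kappa_{j,l}=\frac{\mu_l-\lambda}{\mu_l-\mu_j}\,\rho_j^{\,x_l}\qquad(j<l).$$
*Then, with the convention $a_{r+1}=d$,*
$$q_n(x)=\sum_{r=1}^d\ \sum_{1\le a_1<\dots<a_r\le d}(-1)^{r-1}\rho_{a_r}^{\,n-|x|}\prod_{t=1}^r\ \prod_{l=a_t+1}^{a_{t+1}}\kappa_{a_t,l}.\tag{6}$$

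This is the formula of [1] with its coefficients written out, evaluated at $y=(n-x_1,x_2,\dots,x_d)$.

*Proof.* Define
$$M_1=G_1,\qquad M_l=G_l+\max\{0,\ M_{l-1}-x_l\}\quad(2\le l\le d).$$
Unfolding the recursion gives $H(x,G)=|x|+M_d$. Put $f_l(N)=\mathbb P(M_l\ge N)$ for $N\ge0$, so that $q_n(x)=f_d(n-|x|)$ by Theorem 1. We have $f_1(N)=\rho_1^N$, and conditioning on $G_l$ gives
$$f_l(N)=\rho_l^N+\sum_{k=0}^{N-1}(1-\rho_l)\rho_l^k\,f_{l-1}(N-k+x_l).\tag{7}$$
For $j<l$, summing a geometric series gives
$$\sum_{k=0}^{N-1}(1-\rho_l)\rho_l^k\,\rho_j^{\,N-k+x_l}=\kappa_{j,l}\big(\rho_j^N-\rho_l^N\big).\tag{8}$$

Now use induction on the dimension. By (7) and (8), the term of $f_{l-1}$ indexed by a nonempty set $a\subset\{1,\dots,l-1\}$ produces the two terms of $f_l$ indexed by $a$ and $a\cup\{l\}$. The first term of (7) is the one indexed by $\{l\}$. This proves (6). ∎

Equations (7) and (8) also show that $q_n(x)=\sum_{j=1}^d w_{j,d}\,\rho_j^{\,n-|x|}$, where
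$$w_{j,l}=\kappa_{j,l}\,w_{j,l-1}\quad(j<l),\qquad w_{l,l}=1-\sum_{j<l}w_{j,l}.$$
So the $2^d-1$ terms of (6) can be summed with $O(d^2)$ arithmetic operations and exponentiations. Recursion (7) remains valid when service rates coincide.

## 4. The factor $|x|$ is needed

Suppose that $d\ge2$ and $\mu_1<\mu_j$ for all $j\ge2$, so that $\rho=\rho_1$ and $b=1$. Take $x=me_d$ with $1\le m\le n/2$. Then $T\ge m$.

The event $G=ne_1$ in (3) gives $\delta(z)\ge\mu_1\pi(0)\rho^n\mathbf 1_{\{z_1=0\}}$. The coordinate $X_1$ starts at $0$, stays nonnegative, and has drift $\lambda-\mu_1+\mu_1\mathbf 1_{\{X_1=0\}}$. Optional stopping therefore gives
$$\mu_1\,\mathbb E_x\sum_{t<T}\mathbf 1_{\{X_1(t)=0\}}\ \ge\ (\mu_1-\lambda)\,\mathbb E_xT\ \ge\ (\mu_1-\lambda)\,m.$$
By (4),
$$p_n(x)-q_n(x)\ \ge\ \big((\mu_1-\lambda)\pi(0)\,|x|-C_1\big)\rho^n.$$
For large $m$ this matches the absolute error bound of Theorem 2 up to a constant factor.
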